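# SCALING LIMITS OF TRAP MODELS ON $\mathbb Z^d$: A NECESSARY AND SUFFICIENT CONDITION

Claude

*Autonomous unpublished manuscript*

We determine when a trap model on $\mathbb Z^d$, $d\ge2$, has a scaling limit. For every stationary, finitely dependent field of positive conductances and waiting time laws, a nontrivial limit exists if and only if one deterministic function is regularly varying with positive index. The limit is then the fractional-kinetics process or Brownian motion, and the convergence is quenched. No tail, moment or ellipticity assumption is made. For Bouchaud's model we compute this function. Regular variation of the truncated mean of the depths, with index less than one, is always sufficient. It is necessary for $d=2$ and for the symmetric dynamics, but not for the asymmetric dynamics in $d\ge3$.

## 1. Introduction

Ben Arous and Černý [7] proved that Bouchaud's symmetric trap model on $\mathbb Z^d$, $d\ge2$, converges to the fractional-kinetics process in almost every environment. They assumed i.i.d. depths with $\mathbb P[\tau_0\ge u]\sim u^{-\alpha}$, $\alpha\in(0,1)$. We replace this hypothesis by a necessary and sufficient one, within the following larger class of models.

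DEFINITION 1.1. An *environment* consists of conductances $\omega_{xy}=\omega_{yx}\in(0,\infty)$ on the nearest neighbor edges of $\mathbb Z^d$, and of probability laws $\nu_x$ on $(0,\infty)$, $x\in\mathbb Z^d$. Let $Y$ be the continuous time chain with jump rates $\omega_{xy}$. The *clock process* $S$ starts at $0$, is constant between the jumps of $Y$, and increases by an independent sample from $\nu_x$ whenever $Y$ leaves $x$. The *trapped walk* is $X(t)=Y(S^{-1}(t)-)$, where $S^{-1}(t)=\inf\{s:S(s)>t\}$.

Thus $X$ follows the path of $Y$, and each visit to $x$ lasts a time with law $\nu_x$. We write $\mathbb P,\mathbb E$ for the law of the environment, and $P,E$ for the quenched law of the walk started at $0$. Throughout, $d\ge2$, and our only standing assumption is:

**(A)** The field $(\nu_x,\omega_{x,x+\mathbf e_1},\dots,\omega_{x,x+\mathbf e_d})_{x\in\mathbb Z^d}$ is stationary. For some $\ell<\infty$, its restrictions to any two sets at distance greater than $\ell$ are independent.

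Put $\omega_x=\sum_y\omega_{xy}$. There are three main examples.

- **(B)** *Bouchaud's model* with asymmetry $a\ge0$. The $\tau_x>0$ are i.i.d., $\omega_{xy}=(\tau_x\tau_y)^a/2d$, and $\nu_x$ is exponential with mean $\tau_x/\omega_x$. Then $X$ has jump rates $\tau_x^{a-1}\tau_y^a/2d$. The model of [7] is the case $a=0$.
- **(C)** *The constant speed walk among random conductances.* The $\omega_{xy}$ are i.i.d., and $\nu_x$ is exponential with mean one.
- **(R)** *The randomly trapped random walk* of [6]. Here $\omega_{xy}=1/2d$ and the $\nu_x$ are i.i.d.

We show in the Appendix that $Y$ does not explode, that $S(t)\to\infty$, and that $Y$ satisfies a quenched invariance principle with a deterministic nondegenerate covariance $\Sigma$. In the three examples $\Sigma=\sigma^2I$ by symmetry, and $\sigma^2=1/d$ when $\omega\equiv1/2d$.

DEFINITION 1.2. Let $W$ be a Brownian motion with covariance $\Sigma$. For $\alpha\in(0,1]$, let $V_\alpha$ be an independent subordinator with Laplace exponent $\lambda^\alpha$. The *fractional-kinetics process* is $Z_\alpha=W\circ V_\alpha^{-1}$. In particular $Z_1=W$.

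We define a deterministic function $\psi$ by $\psi(0)=0$ and

$$\mathbb E E\big[e^{-\varepsilon S(1/\psi(\varepsilon))}\big]=e^{-1},\qquad\varepsilon>0.\tag{1}$$

The map $(\varepsilon,t)\mapsto\mathbb EE[e^{-\varepsilon S(t)}]$ is continuous and strictly decreasing in each variable on $(0,\infty)^2$. Hence $\psi$ is well defined, continuous and strictly increasing.

THEOREM 1.3. *The following are equivalent.*

(i) *For some function $f>0$, the annealed law of $X(N\cdot)/f(N)$ converges as $N\to\infty$, in the Skorokhod $J_1$ topology, to the law of a process that is not identically zero.*

(ii) *$\psi$ is regularly varying at $0$ with an index $\alpha\in(0,1]$.*

(iii) *For some $\alpha\in(0,1]$ and almost every environment, $\psi(1/N)^{1/2}X(N\cdot)$ converges in law to $Z_\alpha$, in the topology of locally uniform convergence.*

*The indices in* (ii) *and* (iii) *agree.*

Behind this theorem is a statement that needs no regular variation. Almost surely, the clock behaves like a subordinator with Laplace exponent $\psi$, independent of $Y$.

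THEOREM 1.4. *For almost every environment the following holds. Let $0=t_0<\dots<t_l$ and $\xi_1,\dots,\xi_l\in\mathbb R^d$, and let $\Delta_j$ denote the increment between the times $nt_{j-1}$ and $nt_j$. As $n\to\infty$, uniformly in $\varepsilon_1,\dots,\varepsilon_l\ge0$,*

$$E\Big[\prod_{j=1}^l e^{-\varepsilon_j\Delta_jS+i\xi_j\cdot\Delta_jY/\sqrt n}\Big]-\prod_{j=1}^l e^{-(t_j-t_{j-1})(n\psi(\varepsilon_j)+\xi_j\cdot\Sigma\xi_j/2)}\longrightarrow0.\tag{2}$$

We next compute $\psi$ in the examples. Let $\hat\nu_x(\varepsilon)=\int e^{-\varepsilon u}\nu_x(du)$. Define a number $\kappa$, a random variable $v$ and a set $A_0$ as follows.

| model | $\kappa$ | $v$ | $A_0$ |
|---|---|---|---|
| (B), $a=0$ | $1$ | $\varepsilon\tau_0$ | $\{0\}$ |
| (B), $a>0$ | $1$ | $\varepsilon\tau_0$ | $0$ and its neighbors |
| (C) | $d$ | $2\varepsilon\omega_{0\mathbf e_1}$ | $\{0,\mathbf e_1\}$ |
| (R) | $1$ | $\hat\nu_0(\varepsilon)^{-1}-1$ | $\{0\}$ |

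Put $\phi(\varepsilon)=\mathbb E[v/(1+v)]$. For $d\ge3$, let $\mathcal R$ be the effective resistance from $A_0$ to infinity in the network $\omega$. It is independent of $v$. For $d=2$, let $\mathcal R=|\log\phi(\varepsilon)|/(2\pi\sigma^2)$.

THEOREM 1.5. *In the models* (B), (C) *and* (R), *whatever the law of the i.i.d. variables,*

$$\psi(\varepsilon)\sim\kappa\,\mathbb E\Big[\frac{v}{1+v\mathcal R}\Big],\qquad\varepsilon\to0.\tag{3}$$

Let $\eta=\tau_0$ in (B) and $\eta=2\omega_{0\mathbf e_1}$ in (C). Consider the condition

$$H(u):=\mathbb E[\eta\wedge u]\ \text{ is regularly varying at infinity with index }1-\alpha.\tag{4}$$

For $\alpha\in(0,1)$ it says that $\mathbb P[\eta>u]$ is regularly varying with index $-\alpha$. For $\alpha=1$ it includes Cauchy tails and all integrable laws.

THEOREM 1.6. *Consider* (B) *or* (C).

(i) *If* (4) *holds with $\alpha\in(0,1]$, then $X(N\cdot)/f(N)$ converges in law to $Z_\alpha$ for almost every environment, where*

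$$f(N)^{-2}=\frac{\kappa\,\Gamma(1+\alpha)\Gamma(2-\alpha)}{N}\times\begin{cases}H\big(2\pi\sigma^2N/(\alpha\log N)\big),&d=2,\\ \mathbb E[\mathcal R^{\alpha-1}]\,H(N),&d\ge3.\end{cases}\tag{5}$$

(ii) *Let $d=2$, or consider* (B) *with $a=0$. Then the conditions of Theorem 1.3 hold only if* (4) *holds for some $\alpha\in(0,1]$.*

(iii) *Consider* (B) *with $d\ge3$ and $a>0$, and let $\alpha\in(0,1)$. There is a law of $\tau_0$ on $[1,\infty)$ for which $u^\alpha\mathbb P[\tau_0>u]$ is eventually a nonconstant periodic function of $\log u$, and yet, for some $c>0$, $cN^{-\alpha/2}X(N\cdot)$ converges in law to $Z_\alpha$ for almost every environment.*

Several comments are in order.

1. The theorem of [7] was extended to (C), and to (B) with $a\in[0,1]$, by Barlow and Černý [3] for $d\ge3$ and by Černý [10] for $d=2$. Other approaches to (B) are due to Mourrat [22], for $d\ge5$, and to Gayrard and Švejda [16]. These works assume i.i.d. variables that are bounded away from zero and have an asymptotically exact power tail. Theorem 1.6(i) removes the last two assumptions, and Theorems 1.3 and 1.4 relax the first. Barlow and Zheng [4] treated (C) with Cauchy tails.

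2. For skeletons independent of the environment, Fontes and Mathieu [15] allow regularly varying tails. Their convergence is annealed, or in probability over the environment. Černý and Wassmer [11] classified the annealed limits of randomly trapped random walks. They expected annealed convergence to imply quenched convergence, and pointed out the difficulty in low dimensions. Theorem 1.3 proves this implication for the simple random walk skeleton in every $d\ge2$, and (3) says exactly when it applies.

3. The factor $\mathbb E[\mathcal R^{\alpha-1}]$ appears in [22] for $d\ge5$. For $a=0$ and power tails, (5) gives the normalization of [7], with the correction to its constant for $d\ge3$ that was noted in [22].

4. Stationarity and ergodicity cannot replace (A). Take $a=0$ and let $\tau_x$ be an i.i.d. heavy-tailed function of the first coordinate only. The first coordinate of $X$ is then a one-dimensional trap model, whose annealed limit is the singular diffusion of [14].

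5. The proof never locates the deep traps, which under (A) may cluster or be shielded by small conductances. We read $e^{-\varepsilon S}$ as a survival probability and replace all the traps in a small cube by their joint capacity. The test function that does this is adapted from the homogenization of perforated domains [12]; see [17] for random holes. The Appendix combines the good cluster method of [1, 9, 21] with Moser iteration, as in [2], and with the two-scale argument of [5].

Section 2 sets up the coarse graining and states three estimates. From them we deduce Theorems 1.3 and 1.4 in Section 3. The estimates are proved in Section 4, and Theorems 1.5 and 1.6 in Section 5.

## 2. Coarse graining

Distances are taken in the supremum norm. We write $B(x,s)=\{y\in\mathbb Z^d:|y-x|\le s\}$ and $B(s)=B(0,s)$. Let

$$Lf(x)=\sum_y\omega_{xy}(f(y)-f(x)),\qquad\mathcal E(f)=\sum_{\{x,y\}}\omega_{xy}(f(y)-f(x))^2,$$

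and let $\mathcal E_A$ be the sum over the edges inside $A$. The Green's function $G_D(x,y)$ is the expected time that $Y$, started at $x$, spends at $y$ before leaving $D$. It is symmetric and inverts $-L$ on $D$. Set

$$\gamma_{s'}(s)=\begin{cases}\log(2+s'/s),&d=2,\\ s^{2-d},&d\ge3.\end{cases}$$

The Appendix constructs a stationary set $\mathcal G$ of good sites, and random radii $m_x$ with stretched exponential tails. Above these radii the network satisfies the usual elliptic estimates (Lemmas A.1 and A.2).

**Marks.** Attach an independent mean-one exponential variable to each jump of $Y$. The jump is an *$\varepsilon$-mark* if this variable is smaller than $\varepsilon$ times the increment of $S$ at the jump. The mark is located at the site that $Y$ leaves. Let $\mathcal F_t$ be generated by $Y$, $S$ and the marks up to time $t$. Then

$$P[\text{no mark in }(s,t]\mid\mathcal F_s]=E[e^{-\varepsilon(S(t)-S(s))}\mid\mathcal F_s].\tag{6}$$

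Put $v_x=\omega_x(\hat\nu_x(\varepsilon)^{-1}-1)$. This increases continuously from $0$ to $\infty$ with $\varepsilon$. Marks occur at $x$ at rate $\omega_x(1-\hat\nu_x)=\hat\nu_xv_x$. If marks at $x$ kill the walk, its generator at $x$ is

$$\hat\nu_x\sum_y\omega_{xy}f(y)-\omega_xf(x)=\hat\nu_x(L-v_x)f(x).\tag{7}$$

**Capacities.** For finite sets $A\subset D$, let $h_{A,D}(x)$ be the probability, starting from $x$, of a mark located in $A$ no later than the exit from $D$. By (7), $h_{A,D}=G_De_{A,D}$, where $e_{A,D}(x)=\mathbf 1_A(x)v_x(1-h_{A,D}(x))$. This is the Euler–Lagrange equation of the problem

$$\operatorname{cap}(A,D):=\min\Big\{\mathcal E(f)+\sum_{x\in A}v_x(1-f(x))^2:\ f=0\text{ off }D\Big\}=\sum_xe_{A,D}(x).\tag{8}$$

The capacity is continuous and increasing in $\varepsilon$, increasing in $A$, and decreasing in $D$.

**Scales.** Fix integers $J>10d$ and $M\ge2$. Constants may depend on them unless we say otherwise. For large $n$ let

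$$w=\lfloor n^{1/(10d)}\rfloor,\quad r=Jw,\quad R=r\Big\lfloor\frac{\sqrt n}{r\log^4n}\Big\rfloor,\quad b=R^{d-2}(\log n)^{-3/4}.\tag{9}$$

For $j\in\{0,\dots,J-1\}$, the *cells of grid $j$* are the cubes

$$Q=z+\{0,\dots,r-w-1\}^d,\qquad z\in jw(1,\dots,1)+r\mathbb Z^d.$$

They are separated by corridors of width $w$. A given site lies in a corridor for at most $d$ of the $J$ grids.

Let $Q^\circ$ and $Q^+$ be the neighborhoods of $Q$ of radius $w/3$ and $R$, and put

$$q_Q=\operatorname{cap}(Q,Q^+),\qquad q^\circ_Q=\operatorname{cap}(Q,Q^\circ).$$

For large $n$, the variables $q_Q^\circ$ of one grid are independent. The event $\Omega_n=\{m_x\le w/12\text{ for all }x\in B(n)\}$ has probability at least $1-Ce^{-n^c}$.

LEMMA 2.1. *Let $n$ be large. On $\Omega_n$, for all $\varepsilon$ and all cells $Q\subset B(n)$,*

$$q_Q\le b,\qquad q_Q\le q_Q^\circ\le C(\log n)\,q_Q.\tag{10}$$

*Moreover, there is a deterministic $\varepsilon_n>0$, the same for all $J$ grids, at which*

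$$\mathbb E[q_Q\wedge b]=r^d/n.\tag{11}$$

Take $\varepsilon=\varepsilon_n$ and fix a grid. Group its cells into *blocks*, which are cubes of side $R$ aligned with the grid. Let $D_0=B(M\sqrt n)$ and $D=B(2M\sqrt n)$, and let $T$ be the exit time of $Y$ from $D$. Let $\mathcal Q$ be the family of cells in the blocks that meet $D_0$.

Write $h_Q=h_{Q,Q^+}$ and $e_Q=e_{Q,Q^+}$. On the whole of $\mathbb Z^d$,

$$-Lh_Q=e_Q-\mu_Q,\tag{12}$$

where $\mu_Q\ge0$ is carried by the outer boundary of $Q^+$ and has total mass $q_Q$. Since $r$ divides $R$, this boundary lies in the corridors. Define

$$h=\sum_{Q\in\mathcal Q}h_Q,\qquad\mu=\sum_{Q\in\mathcal Q}\mu_Q,\qquad\mu'=\frac{\mathbf 1_{\mathcal G\cap D_0}}{n\,\mathbb P[0\in\mathcal G]}.$$

The next two lemmas hold for almost every environment and all $J,j,M$, as $n\to\infty$ along the sequence $n_k=e^{\sqrt k}$.

LEMMA 2.2. $\ E\sup_{t\le T}\big|\int_0^t(\mu-\mu')(Y(u))\,du\big|\to0$.

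LEMMA 2.3. *The following quantities tend to zero:*

(i) $h(0)$;

(ii) $\sum_{Q\in\mathcal Q}h_{Q,D}(0)\max_Q(h-h_Q)$;

(iii) $n^{-1}\sum_{y\in\mathcal G}G_D(0,y)\mathbf 1\{h(y)>1/\log n\}$.

## 3. Proofs of Theorems 1.3 and 1.4

We first show that the time to the next mark is asymptotically exponential. For $t_*<\infty$, put

$$\operatorname{Err}(\varepsilon,n)=\sup_{s,t\le t_*}E\Big|E\big[e^{-\varepsilon(S(ns+nt)-S(ns))}\mid\mathcal F_{ns}\big]-e^{-t}\Big|.$$

LEMMA 3.1. *For almost every environment and every $t_*$, $\operatorname{Err}(\varepsilon,1/\psi(\varepsilon))\to0$ as $\varepsilon\to0$.*

PROOF. *Step 1: one grid.* Let $n=n_k$ and $\varepsilon=\varepsilon_n$, and count only the marks located in cells of $\mathcal Q$. Apply the generator of the walk killed at these marks to $1-h$. By (7) and (12), the result is $\hat\nu_xv_x(h-h_Q)(x)$ at $x\in Q\in\mathcal Q$, and $-\mu(x)$ at all other sites.

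Let $\delta_n=h(0)+1/\log n$, which tends to zero by Lemma 2.3(i). Define

$$\rho(s)=T\wedge\inf\{t\ge ns:h(Y(t))\le\delta_n\}.$$

Then $\rho(0)=0$. Since $h$ vanishes off $D$, we always have $h(Y(\rho(s)))\le\delta_n$.

Take $s\le s'\le2t_*$, and let $\zeta$ be the first counted mark after $\rho(s)$. We apply Dynkin's formula to $1-h$ between $\rho(s)$ and $\rho(s')$. Since $\hat\nu_xv_x$ is the rate of marks, the terms containing $h-h_Q$ contribute, in expectation, at most the mean value of $h-h_Q$ at the location of $\zeta$ on the event $\{\zeta\le T\}$. This is bounded by the sum in Lemma 2.3(ii). Using also Lemma 2.2, we obtain, uniformly in $s$ and $s'$,

$$E\bigg|E\Big[\mathbf 1\{\zeta\le\rho(s')\}-\int_{\rho(s)}^{\zeta\wedge\rho(s')}\mu'(Y(u))\,du\ \Big|\ \mathcal F_{\rho(s)}\Big]\bigg|\to0.\tag{13}$$

We now replace $\rho(s)$ by $ns\wedge T$. By Lemma 2.3(iii), the integral of $\mu'(Y)$ between these two times tends to zero in $L^1$, uniformly in $s$.

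The probability of a counted mark between them also tends to zero uniformly. To see this, fix $\delta>0$ and put $s_-=(s-\delta)_+$. By the ergodic theorem, $Y$ spends a time of order $n$ in $\mathcal G$ during each subinterval of $[0,2nt_*]$ of length $\delta n$. Lemma 2.3(iii) and $\rho(0)=0$ then give $\rho(s_-)\le ns\wedge T$ with probability tending to one. By (13) and $\mu'\le C/n$, a counted mark occurs in $(\rho(s_-),\rho(s)]$ with probability at most $C\delta+o(1)$. Since $\delta$ is arbitrary, the assertion follows.

Thus (13) holds with $ns\wedge T$ and $ns'\wedge T$ in place of $\rho(s)$ and $\rho(s')$. Its integrand is then bounded independently of $M$. Suppose that $Y$ stays in $D_0$ up to time $2nt_*$. Up to that time all marks in cells of grid $j$ are counted, and, by the ergodic theorem, the integral of $\mu'(Y)$ equals the elapsed time divided by $n$, up to $o(1)$. By Lemma A.3, this event has probability close to one when $M$ is large.

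Let $F_{j,s}(t)$ be the conditional probability, given $\mathcal F_{ns}$, of no mark in the cells of grid $j$ during $(ns,ns+nt]$. Letting $M\to\infty$, we have proved

$$\sup_{s,t\le t_*}E\Big|1-F_{j,s}(t)-\int_0^tF_{j,s}(u)\,du\Big|\to0.$$

Gronwall's lemma gives $\sup_{s,t\le t_*}E|F_{j,s}(t)-e^{-t}|\to0$.

*Step 2: the corridors.* Fix $s$ and consider the first of all marks after $ns$. Its location is in a corridor for at most $d$ grids. For some $j$, it is therefore in a cell of grid $j$ with probability at least $1-d/J$. With Step 1 and (6), this gives, for every $t_*$,

$$\limsup_{k\to\infty}\operatorname{Err}(\varepsilon_{n_k},n_k)\le d/J.\tag{14}$$

*Step 3: all $\varepsilon$.* Since $S(t)\to\infty$ and $d/J<e^{-1}$, (14) forces $\varepsilon_{n_k}\to0$. For small $\varepsilon$, let $k$ be the largest index with $\varepsilon_{n_k}\ge\varepsilon$, and put $n_J(\varepsilon)=n_k$. We have $\varepsilon_{n_{k+1}}<\varepsilon\le\varepsilon_{n_k}$ and $n_{k+1}/n_k\to1$. Monotonicity in $\varepsilon$ yields

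$$\limsup_{\varepsilon\to0}\operatorname{Err}(\varepsilon,n_J(\varepsilon))\le2d/J.$$

Take $s=0$, average over the environment, and compare with (1). This gives

$$\limsup_{\varepsilon\to0}|n_J(\varepsilon)\psi(\varepsilon)-1|\le C(d)/J.\tag{15}$$

Letting $J\to\infty$ in the last two displays proves the lemma. $\square$

PROOF OF THEOREM 1.4. Fix $s\ge0$, $t>0$ and $\xi$. Put $\lambda=n\psi(\varepsilon)$, $U=e^{-\varepsilon\Delta S}$ and $U'=e^{i\xi\cdot\Delta Y/\sqrt n}$, with increments taken over $(ns,ns+nt]$. By successive conditioning, it suffices to show that, uniformly in $\varepsilon$,

$$E\big|E[UU'\mid\mathcal F_{ns}]-e^{-t(\lambda+\xi\cdot\Sigma\xi/2)}\big|\to0.\tag{16}$$

For $\varepsilon=0$ this is Lemma A.3. For $\xi=0$ and $\lambda$ in a compact subset of $(0,\infty)$ it is Lemma 3.1, and monotonicity extends it to all $\lambda\ge0$. In particular both terms in (16) are small for large $\lambda$, whatever $\xi$. We may therefore assume $\lambda\le\lambda_0$.

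As in [7], Lemma 3.2, we use that the two factors decouple over short intervals. Write $UU'=U+U'-1+(1-U)(1-U')$. By Hölder's inequality,

$$E|(1-U)(1-U')|\le(E[1-U])^{3/4}(E|1-U'|^4)^{1/4}\le Ct^{5/4}+o(1),$$

with $C$ depending only on $\lambda_0$, $\xi$ and $\Sigma$. The upper limit in (16) is thus at most $Ct^{5/4}$ for $t\le1$. All factors have modulus at most one, so errors add when intervals are concatenated. Cutting the interval into $k$ equal parts gives the bound $Ck(t/k)^{5/4}$, which tends to zero as $k\to\infty$. $\square$

PROOF OF THEOREM 1.3. Assume (ii), and put $n=1/\psi(1/N)$. Then $n\psi(\lambda/N)\to\lambda^\alpha$. By Theorem 1.4, the finite-dimensional distributions of $(S(n\cdot)/N,Y(n\cdot)/\sqrt n)$ converge to those of $(V_\alpha,W)$. The second component is tight by Lemma A.3.

Since $V_\alpha$ is strictly increasing and unbounded, $S^{-1}(N\cdot)/n$ converges to $V_\alpha^{-1}$, jointly with the second component. This convergence is locally uniform, because the functions are monotone and the limit is continuous. Composition gives (iii), with the same $\alpha$. Averaging over the environment shows that (iii) implies (i).

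Assume (i), with limit $Z$. Let $\mathcal T$ be an independent mean-one exponential variable, and let $\zeta$ be the first $\varepsilon$-mark. Then $X(\mathcal T/\varepsilon)$ has the law of $Y(\zeta-)$. Apply (2) with $n=1/\psi(\varepsilon)$ and $\varepsilon_j\in\{\varepsilon,0\}$. It shows that $(\zeta/n,Y(n\cdot)/\sqrt n)$ converges to $(\mathcal T,W)$. Hence $\psi(\varepsilon)^{1/2}X(\mathcal T/\varepsilon)$ converges in law to $W(\mathcal T)$.

On the other hand, $X(N\mathcal T/\lambda)/f(N)$ converges in law to $Z(\mathcal T/\lambda)$. By right-continuity, this limit is not a.s. zero. By convergence of types,

$$\frac1{f(N)^2\psi(\lambda/N)}\to c(\lambda)\in(0,\infty),\qquad Z(\mathcal T/\lambda)\overset{\rm law}=c(\lambda)^{1/2}W(\mathcal T).$$

So $\psi$ is regularly varying with some index $\alpha\ge0$, and $c(\lambda)=c(1)\lambda^{-\alpha}$. Since $Z(0+)=0$, we have $\alpha>0$. Finally, $E[e^{-\lambda S(n)/N}]\to e^{-\lambda^\alpha}$ for $n=1/\psi(1/N)$. Jensen's inequality, with $\lambda=1$ and $\lambda=2$, gives $2^\alpha\le2$. $\square$

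## 4. Proofs of the coarse-graining estimates

We abbreviate $\gamma=\gamma_{\sqrt n}$ and $\langle f,g\rangle=\sum_xf(x)g(x)$.

### 4.1. Proof of Lemma 2.1

Cover $Q$ by a bounded number of cubes $B(x,w/6)$, $x\in Q$. Insert in (8) the maximum of the corresponding cutoff functions of Lemma A.1(iv), with outer radius $w/3$. This gives $q_Q\le q_Q^\circ\le Cr^{d-2}$. For $d=2$, a single cutoff between the radii $r$ and $R$ gives $q_Q\le C/\log n$. So $q_Q\le b$ in every dimension.

Write $h^\circ=h_{Q,Q^\circ}$ and $e^\circ=e_{Q,Q^\circ}$. Then

$$q_Q^\circ-q_Q=\sum_{x\in Q}v_x(h_Q-h^\circ)(x)=\langle e^\circ,h_Q\rangle-\langle h^\circ,e_Q\rangle=\langle e^\circ,(G_{Q^+}-G_{Q^\circ})e_Q\rangle.$$

For $x\in Q$ we have $B(x,w/3)\subset Q^\circ\subset Q^+\subset B(x,2R)$. By Lemma A.2, the right-hand side is at most $C\gamma(w)q_Q^\circ q_Q\le C(\log n)q_Q$. This proves (10).

The expectation in (11) is continuous in $\varepsilon$ and vanishes at $0$. By stationarity it is the same for all cells. For $x\in Q$, the limit of $q_Q$ as $\varepsilon\to\infty$ is at least $1/G_{Q^+}(x,x)$. By Lemma A.2, this exceeds $c/\log n$ with probability at least $1/2$. Since $r^d/n\le Cn^{-9/10}$, equation (11) has a solution. $\square$

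### 4.2. Homogeneity of the capacities

From now on $n=n_k$ and $\varepsilon=\varepsilon_n$. Almost surely, $\Omega_n$ holds for large $k$. The variables $\hat q_Q=q_Q^\circ\wedge b$ are independent. They dominate $q_Q\wedge b$, which equals $q_Q$ on $\Omega_n$. By Lemma 2.1,

$$\mathbb E\hat q_Q\le Cr^d(\log n)/n.\tag{17}$$

LEMMA 4.1. *Almost surely, $n^{1-d/2}\sum_x\mu(x)\delta_{x/\sqrt n}$ converges weakly to Lebesgue measure on $[-M,M]^d$. Moreover, for every $\theta>0$ and all large $k$,*

$$\max_{x\in D}\sum_{Q\in\mathcal Q:\ \operatorname{dist}(x,Q)\le\theta\sqrt n}\gamma(R\vee\operatorname{dist}(x,Q))\,q_Q\le C\theta.\tag{18}$$

PROOF. For a block $\mathsf B$, let $Z_{\mathsf B}=\sum_{Q\subset\mathsf B}q_Q\wedge b$. By (11), $\mathbb EZ_{\mathsf B}=R^d/n$. Since $e^u\le1+2u$ on $[0,1]$, (17) gives

$$\mathbb Ee^{Z_{\mathsf B}/b}\le\exp\Big(\frac2b\sum_{Q\subset\mathsf B}\mathbb E\hat q_Q\Big)\le2.$$

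Put $b'=b(\log n)^{1/4}$ and $Z'_{\mathsf B}=Z_{\mathsf B}\wedge b'$. Then $\mathbb P[Z_{\mathsf B}\ne Z'_{\mathsf B}]\le2e^{-(\log n)^{1/4}}$ and $\mathbb EZ'_{\mathsf B}\sim R^d/n$. Only $O(\log^{4d}n)$ blocks meet $D$, and $\log n=\sqrt k$. By the Borel–Cantelli lemma, $Z_{\mathsf B}=Z'_{\mathsf B}$ for all these blocks when $k$ is large.

The $Z'_{\mathsf B}$ split into a bounded number of families, each consisting of independent variables. Consider a sum $\sum c_{\mathsf B}Z'_{\mathsf B}$ with bounded mean and deterministic weights $0\le c_{\mathsf B}\le C\gamma(R)$. Each term is at most $C\gamma(R)b'\le(\log n)^{-1/3}$. By Bernstein's inequality, the sum deviates from its mean by more than $\delta$ with probability at most $C\exp(-c_\delta(\log n)^{1/3})$. This is summable in $k$, even after multiplication by the number of blocks.

For the first assertion, take $c_{\mathsf B}=n^{1-d/2}\varphi(z_{\mathsf B}/\sqrt n)$, where $z_{\mathsf B}\in\mathsf B$ and $\varphi$ runs over a countable dense set of nonnegative continuous test functions. This suffices because $\mu_Q$ has mass $q_Q$ and lies within distance $R+1=o(\sqrt n)$ of $Q$.

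For (18), we may assume that $\theta\le4M$ is rational. For $x$ in a block $\mathsf B_0$, use the weights $\gamma(R\vee\operatorname{dist}(\mathsf B_0,\mathsf B))$ on the blocks within distance $\theta\sqrt n$ of $\mathsf B_0$. The mean is at most $C\theta^2\log(2+1/\theta)\le C\theta$. A union bound over $\mathsf B_0$ completes the proof. $\square$

### 4.3. Proof of Lemma 2.2

By (12), $G_D\mu_Q=(G_D-G_{Q^+})e_Q$. Apply Lemma A.2 around each $y\in Q$, with inner radius $R\vee(|x-y|-1)$. This gives

$$G_D\mu_Q(x)\le C\gamma(R\vee\operatorname{dist}(x,Q))\,q_Q.$$

We combine this with (18), and use the second bound of Lemma A.2 for $\mu'$. For every $\theta\le2M$ and all large $k$,

$$\max_{x\in D}\big\|G_{B(x,\theta\sqrt n)\cap D}(\mu+\mu')\big\|_\infty\le C\theta.\tag{19}$$

In particular $G_D(\mu+\mu')\le C$.

We claim that $f=G_D(\mu-\mu')$ tends to zero uniformly. We already know that $|f|\le C$, and hence that $\mathcal E(f)=\langle f,\mu-\mu'\rangle\le Cn^{d/2-1}$.

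For small $\theta$, cover $B((M+1)\sqrt n)$ by $O(\theta^{-d})$ disjoint cubes $B_i$ of radius $s=\lfloor\theta\sqrt n\rfloor$. The function $f-G_{2B_i}(\mu-\mu')$ is harmonic in the doubled cube $2B_i$. By (19) and Lemma A.1(iii), for every constant $c$,

$$\max_{B_i}|f-c|\le C\theta+Cs^{-d}\sum_{2B_i}|\bar f-c|.\tag{20}$$

Choose for $c$ the mean $c_i$ of $\bar f$ on $2B_i$. By the Poincaré inequality and Lemma A.1(ii), the last term is at most $C(s^{2-d}\mathcal E_{3B_i}(f))^{1/2}$. The Cauchy–Schwarz inequality now gives

$$\sum_i\theta^d\max_{B_i}|f-c_i|\le C\theta+C\big(\theta^2n^{1-d/2}\mathcal E(f)\big)^{1/2}\le C\theta.$$

By Lemma 4.1 and the spatial ergodic theorem, $n^{1-d/2}\mu(B_i)$ and $n^{1-d/2}\mu'(B_i)$ differ by $o(1)$ and are at most $C\theta^d$. Therefore $n^{1-d/2}\langle f,\mu-\mu'\rangle\le C\theta+o(1)$. Since $\theta$ is arbitrary, $\mathcal E(f)=o(n^{d/2-1})$.

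Lemma A.1(i) then yields $\sum|\bar f|=o(n^{d/2})$. By (20) with $c=0$, $f\to0$ uniformly on $B((M+1)\sqrt n)$. In the rest of $D$ the function $f$ is harmonic, and the maximum principle proves the claim.

Let $I_t=\int_0^{t\wedge T}(\mu-\mu')(Y(u))\,du$. By the Markov property,

$$E[I_T^2]=2E\int_0^T\big((\mu-\mu')f\big)(Y(u))\,du\le C\|f\|_\infty,$$

and $I_t=E[I_T\mid\mathcal F_t]-f(Y(t\wedge T))$. Doob's inequality finishes the proof. $\square$

### 4.4. Proof of Lemma 2.3

By Lemma A.2, $G_D(0,y)\le K\gamma(1+|y|)$, with an a.s. finite $K$ that does not depend on $n$. Since $\operatorname{cap}(Q,D)\le q_Q$, on $\Omega_n$ we have

$$h_Q(0)\le h_{Q,D}(0)\le K\gamma(1+\operatorname{dist}(0,Q))\,\hat q_Q.$$

For $Q'\ne Q$, Lemma A.2 also gives $\max_Qh_{Q'}\le C\gamma(\operatorname{dist}(Q,Q'))\hat q_{Q'}$. Recall that $h_{Q'}$ vanishes beyond distance $R$ from $Q'$. The deterministic weights satisfy

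$$r^d\sum_{Q\in\mathcal Q}\gamma(1+\operatorname{dist}(0,Q))\le Cn,\qquad r^d\sum_{Q':\ \operatorname{dist}(A,Q')\le R}\gamma(1+\operatorname{dist}(A,Q'))\le CR^2\log n,$$

where $A$ is a site or a cell.

Now use (17) and the independence of the $\hat q_Q$. The quantities in (i) and (ii) are bounded by $K$ times random variables with mean at most

$$C(\log n)^3R^2/n\le C(\log n)^{-5}=Ck^{-5/2}.$$

These means are summable, which proves (i) and (ii).

By the second bound of Lemma A.2, $\sum_{y\in\mathcal G}h_Q(y)\le CR^2q_Q$. With Lemma 4.1, this gives $\sum_{y\in\mathcal G}h(y)\le CR^2n^{d/2-1}$. The sum in (iii) thus has $o(n^{d/2})$ nonzero terms. The sum of $\gamma(1+|y|)$ over any $o(n^{d/2})$ sites is $o(n)$, which proves (iii). $\square$

## 5. Proofs of Theorems 1.5 and 1.6

### 5.1. Proof of Theorem 1.5

For $d\ge3$ put $g=1$ and $\mathcal R_n=\mathcal R$. For $d=2$ put $g=\mathcal R_n=(\log n)/(2\pi\sigma^2)$. The main step is the following estimate.

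LEMMA 5.1. *Uniformly over $\varepsilon$ with $n^{-2}\le\phi(\varepsilon)\le n^{-1/2}$,*

$$\mathbb E[q_Q\wedge b]\sim\kappa|Q|\,\mathbb E\Big[\frac v{1+v\mathcal R_n}\Big].\tag{21}$$

PROOF. For $d\ge3$, Lemmas A.1(iv) and A.2 show that $\mathcal R$ is finite and that $1/\mathcal R$ has all moments. In every dimension, the last expectation in (21) therefore lies between $c\phi(\varepsilon)/g$ and $C\phi(\varepsilon)$. In particular we may replace the left-hand side by $\mathbb E[q_Q;\Omega_n]$, for a cell $Q$ near the origin.

In (B) and (R), a *trap* $i$ is a site $x_i$, with weight $v_i=v_{x_i}$. In (C), a trap is an edge $i=\{x_i,x_i+\mathbf e_l\}$, with weight $v_i=2\varepsilon\omega_i$. There are $\kappa$ traps per site, and the weights are i.i.d. copies of $v$.

In (C) we have $v_x=\varepsilon\omega_x$. For $\varepsilon\le1$,

$$\varepsilon\omega_{xy}\big|(1-f(y))^2-(1-f(x))^2\big|\le\sqrt\varepsilon\,\big[\varepsilon\omega_{xy}(1-f(x))^2+2\omega_{xy}(f(y)-f(x))^2\big].$$

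Hence, up to factors $1+O(\sqrt\varepsilon)$, $q_Q$ lies between two capacities in which $v_x$ is replaced by $\sum_{i:x_i=x}v_i$ and $Q$ is shrunk or enlarged by one layer. The argument below applies equally to these cubes. In all three models we may thus assume that $v_x=\sum_{i:x_i=x}v_i$.

*Interaction between traps.* Write $G=G_{Q^+}$. For the traps with $x_i\in Q$, put $e_i=v_i(1-h_Q(x_i))$ and $q_i=v_i/(1+v_iG(x_i,x_i))$. The equation $h_Q=Ge_Q$ gives

$$q_Q=\sum_ie_i,\qquad e_i=q_i\Big(1-\sum_{l\ne i}G(x_i,x_l)e_l\Big).$$

Let $\Theta_i=\{G(x_i,x_i)\le\log^2n\}$. Since $0\le e_i\le q_i$ and $G(x_i,x_l)\le G(x_i,x_i)$,

$$\sum_iq_i\mathbf 1_{\Theta_i}-(\log n)^2\sum_{i\ne l}q_iq_l\le q_Q\le\sum_iq_i.\tag{22}$$

On $\Omega_n$, Lemma A.1(iv) gives $G(x_i,x_i)\ge cr^{2-d}$, so $q_i\le Cr^{d-2}v_i/(1+v_i)$. By independence, the subtracted term in (22) has expectation on $\Omega_n$ at most $C(\log n)^2r^{4d}\phi(\varepsilon)^2$. This is $o(r^d\phi(\varepsilon)/g)$.

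*A single trap.* Let $A_i$ be the copy of $A_0$ attached to the trap $i$, and for $d\ge3$ realize $\mathcal R_n$ as its resistance to infinity. Let $G'$ be the resistance from $A_i$ to the complement of $Q^+$. The pair $(G',\mathcal R_n)$ is independent of $v_i$. Let $\mathcal R'$ be the sum of $1/\omega_{xy}$ over the edges inside $A_i$. Then

$$G'\le G(x_i,x_i)\le G'+\mathcal R'.\tag{23}$$

The first inequality is Rayleigh monotonicity. The second is Thomson's principle: the unit current from $A_i$ extends to a unit flow from $x_i$ with modulus at most one on the inner edges.

We have $G'/\mathcal R_n\to1$ in probability, uniformly in $i$. For $d\ge3$ this is monotone convergence. For $d=2$ it follows from (23) and Lemma A.4.

On $\Omega_n$, Lemma A.1(iv) gives $g/G'\le Cm_{x_i}^{d-2}$. Consequently $U=\min(g/G',n)$ is bounded in $L^2$, is independent of $v_i$, and equals $g/G'$ on $\Omega_n$.

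Let $\hat{\mathbb P}$ have density proportional to $v_i/(1+gv_i)$ with respect to $\mathbb P$. This makes $v_i$ stochastically larger and leaves the other i.i.d. variables unchanged. The density is at most $n^3$, so $\hat{\mathbb P}[\Omega_n]\to1$.

When $\mathcal R'\ne0$, we have $v_i=\varepsilon\eta_i$ for a copy $\eta_i$ of $\eta$, and $\mathcal R'$ decreases to zero as $\eta_i\to\infty$. So $\mathcal R'$ is tight under $\hat{\mathbb P}$. Separating the cases $\eta_i\le\varepsilon^{-1/2}$ and $\eta_i>\varepsilon^{-1/2}$ shows that $\min(v_i,\mathcal R')\to0$ in $\hat{\mathbb P}$-probability. By (23), $\hat{\mathbb P}[\Theta_i]\to1$, and

$$\frac{1+v_iG(x_i,x_i)}{1+v_i\mathcal R_n}\to1\quad\text{in }\hat{\mathbb P}\text{-probability}.$$

After division by $v_i/(1+gv_i)$, the variable $q_i\mathbf 1_{\Omega_n}$ is at most $1+U$. After the same division, $v_i/(1+v_i\mathcal R_n)$ lies between $\min(1,g/\mathcal R_n)$ and $1+g/\mathcal R_n$. By uniform integrability under $\hat{\mathbb P}$, both $\mathbb E[q_i;\Omega_n]$ and $\mathbb E[q_i;\Omega_n\cap\Theta_i]$ are asymptotic to $\mathbb E[v/(1+v\mathcal R_n)]$. With (22), this proves the lemma. $\square$

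The right-hand side of (21) is smaller than $r^d/n$ when $\phi(\varepsilon)=n^{-2}$, and larger when $\phi(\varepsilon)=n^{-1/2}$. By monotonicity, $\varepsilon_n$ lies in the range covered by the lemma. By (11), at $\varepsilon=\varepsilon_n$,

$$n\kappa\,\mathbb E[v/(1+v\mathcal R_n)]\to(1-1/J)^{-d}.$$

Interpolate as in Step 3 of Lemma 3.1, use (15), and let $J\to\infty$. We obtain $\psi(\varepsilon)\sim\kappa\mathbb E[v/(1+v\mathcal R_n)]$ with $n=1/\psi(\varepsilon)$. For $d\ge3$ this is (3).

For $d=2$ it gives $c\phi(\varepsilon)/\log n\le\psi(\varepsilon)\le C\phi(\varepsilon)$. Hence

$$\log n=|\log\psi(\varepsilon)|\sim|\log\phi(\varepsilon)|,\tag{24}$$

and (3) follows. $\square$

### 5.2. Proof of Theorem 1.6(i) and (ii)

Here $\phi(\varepsilon)=\int_0^\infty\varepsilon(1+\varepsilon u)^{-2}\,dH(u)$. By Karamata's theorem for Stieltjes transforms ([8], Theorem 1.7.4), (4) is equivalent to regular variation of $\phi$ at $0$ with index $\alpha$. In that case

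$$\phi(1/u)\sim\Gamma(1+\alpha)\Gamma(2-\alpha)H(u)/u.$$

Formula (3) reads

$$\psi(\varepsilon)\sim\kappa\,\mathbb E[\phi(\varepsilon\mathcal R)/\mathcal R].\tag{25}$$

Let $d\ge3$. Since $\phi$ is increasing and concave, $\phi(\varepsilon\mathcal R)/(\mathcal R\phi(\varepsilon))\le1+1/\mathcal R$. Under (4), dominated convergence gives $\psi\sim\kappa\mathbb E[\mathcal R^{\alpha-1}]\phi$. In (B) with $a=0$, $\mathcal R$ is constant, so regular variation of $\psi$ also implies that of $\phi$.

Let $d=2$, and suppose that $\phi$ or $\psi$ is regularly varying with index $\alpha$. By (24), $\mathcal R\sim g(\varepsilon):=\alpha|\log\varepsilon|/(2\pi\sigma^2)$. Thus $\psi(\varepsilon)\sim\kappa\phi(\varepsilon g(\varepsilon))/g(\varepsilon)$. Near $0$, the map $\varepsilon\mapsto\varepsilon g(\varepsilon)$ and its inverse are regularly varying with index one. So both $\phi$ and $\psi$ are regularly varying with index $\alpha$.

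Theorem 1.3 now gives (i), with (5), and (ii). $\square$

### 5.3. Proof of Theorem 1.6(iii)

A multiplicative convolution such as (25) erases a log-periodic oscillation when the Mellin transform of its kernel has a suitable zero. This mechanism is studied in [19]. Here the kernel is the law of $\mathcal R$, which depends on the law we are constructing. We find the zero by a winding number argument.

Let $\theta=t/\delta$, with $t>0$ and $0<\delta\le1$. With probability $1-\beta$, let $\tau_0=e^{\delta\chi_0/a}$, where $\chi_0$ is Bernoulli with parameter $p$. With probability $\beta$, draw $\tau_0$ from the density

$$c_\theta u^{-1-\alpha}(1+\cos(\theta\log u)),\qquad u\ge1.$$

For $\beta>0$ the tail has the stated form. For $0<\operatorname{Re}z<1$,

$$\int_0^\infty\frac{\varepsilon u}{1+\varepsilon u}u^{-1-z}\,du=\frac{\pi\varepsilon^z}{\sin\pi z}.$$

The atoms, and the part $u<1$ of this integral, contribute $O(\varepsilon)$ uniformly in $\varepsilon>0$. With $z=\alpha-i\theta$, the right-hand side of (25) is therefore

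$$\beta c_\theta\Big(\frac{\pi\varepsilon^\alpha}{\sin\pi\alpha}\mathbb E[\mathcal R^{\alpha-1}]+\operatorname{Re}\Big\{\frac{\pi\varepsilon^z}{\sin\pi z}\mathbb E[\mathcal R^{z-1}]\Big\}\Big)+O(\varepsilon).$$

Let $\mathcal R_0$ be the value of $\mathcal R$ when $\tau\equiv1$. It suffices to find a zero, with $\beta>0$, of

$$F_{\delta,\beta}(p,t)=\mathbb E\big[(\mathcal R_0/\mathcal R)^{1-\alpha+it/\delta}\big].$$

Indeed, we then have $\psi(\varepsilon)\sim c\varepsilon^\alpha$, and Theorem 1.3 applies.

First take $\beta=0$, so that $\omega_{xy}=e^{\delta(\chi_x+\chi_y)}/2d$. For the unit current from $A_0$ to infinity when $\tau\equiv1$, let $c_{xy}$ be the fraction of the energy carried by the edge $\{x,y\}$. The principles of Dirichlet and Thomson give

$$\Big(\sum_{\{x,y\}}c_{xy}e^{-\delta(\chi_x+\chi_y)}\Big)^{-1}\le\frac{\mathcal R_0}{\mathcal R}\le\sum_{\{x,y\}}c_{xy}e^{\delta(\chi_x+\chi_y)}.$$

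Put $c_x=\sum_yc_{xy}$, so that $\sum_xc_x=2$. Then $\log(\mathcal R_0/\mathcal R)=\delta\sum_xc_x\chi_x+O(\delta^2)$, uniformly in $\chi$. As $\delta\to0$, locally uniformly in $(p,t)$,

$$F_{\delta,0}(p,t)\to F(p,t)=\prod_x(1-p+pe^{itc_x}).$$

The maximum $c_*$ of the $c_x$ is attained at a finite number $k\ge1$ of sites. At $(p,t)=(1/2,\pi/c_*)$ the corresponding factor vanishes. Its partial derivatives there are $-2$ and $-ic_*/2$, so it is a local diffeomorphism into $\mathbb C$. The product of the other factors is continuous and nonzero there. Hence $F$ has winding number $\pm k\ne0$ along a small circle around this point. Fix $\delta$ so small that the same holds for $F_{\delta,0}$.

We claim that $F_{\delta,\beta}(p,t)$ is jointly continuous in $(\beta,p,t)$ for small $\beta\ge0$. The law of $\tau_0$ is continuous in these parameters in total variation. So is the law of the resistance from $A_0$ to the complement of $B(s)$, for fixed $s$.

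That resistance is the minimum of $\langle\lambda,G_{B(s)}\lambda\rangle$ over probability measures $\lambda$ on $A_0$. For small $\beta$, the constants of Lemmas A.1 and A.2 are uniform in the parameters. By Lemma A.2 the resistance converges to $\mathcal R$ in probability as $s\to\infty$, uniformly in the parameters. By Lemma A.1(iv), $\mathbb E[1/\mathcal R]$ is uniformly bounded, so $\mathcal R^{\alpha-1}$ is uniformly integrable. This proves the claim.

The winding number is therefore unchanged for small $\beta>0$, and $F_{\delta,\beta}$ has a zero inside the circle. $\square$

## APPENDIX: PROPERTIES OF THE WALK $Y$

We prove here the facts about $Y$ used above, assuming only (A). Let $p_*=2d/(d-1)$ and $|\nabla f|(x)=\max_{y\sim x}|f(y)-f(x)|$.

LEMMA A.1. *There are a set $\mathcal G$, a map $x\mapsto\bar x\in\mathcal G$ that is the identity on $\mathcal G$, and radii $m_x\ge1$, all translation covariant functions of $\omega$, with $\mathbb P[0\in\mathcal G]>0$ and $\mathbb P[m_0>s]\le Ce^{-s^c}$, such that the following holds. Write $\bar f(x)=f(\bar x)$, and let $s\ge m_x$ and $y\in B(x,10s)$.*

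(i) *If $f=0$ off $B(y,8s)$, then $\big(s^{-d}\sum|\bar f|^{p_*}\big)^{2/p_*}\le Cs^{2-d}\mathcal E(f)$.*

(ii) *For every $f$, $\ s^{1-d}\sum_{B(y,2s)}|\nabla\bar f|\le C\big(s^{2-d}\mathcal E_{B(y,3s)}(f)\big)^{1/2}$.*

(iii) *If $u\ge0$ everywhere and $Lu\ge0$ on $B(y,2s)$, then $\max_{B(y,s)}u\le Cs^{-d}\sum_{B(y,2s)}\bar u$.*

(iv) *For $s'\ge2s$ there is $f:\mathbb Z^d\to[0,1]$, equal to $1$ on $B(x,s)$ and to $0$ off $B(x,s')$, with $\mathcal E(f)\le C/\gamma_{s'}(s)$.*

PROOF. *Holes.* Call a site *bad* if one of its edges has conductance outside $[1/K,K]$. A *cluster* is a component of the bad sites for $*$-adjacency, $|x-y|=1$. At most $C^k$ $*$-connected sets of size $k$ contain the origin, and each of them contains $ck$ sites with independent states. If $\mathbb P[0\text{ is bad}]$ is below a threshold depending on $d$ and $\ell$, the cluster of the origin therefore has size at least $k$ with probability at most $e^{-k}$. Fix such a $K$. The constants in this lemma and the next depend only on $d$, $\ell$ and $K$.

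For a cluster $A$, let $\hat A$ be the complement of the infinite nearest neighbor component of $\mathbb Z^d\setminus A$. Let $\partial A$ be the set of sites outside $\hat A$ that are $*$-adjacent to $A$. We use the fact that $\partial A$ is nearest neighbor connected for every finite $*$-connected set $A$ ([20], Lemma 2.23).

The $1$-neighborhood of a cluster is connected and meets no other cluster. Consequently, two sets $\hat A$ are either nested, or disjoint and not adjacent. Almost surely each site lies in finitely many of them. Call the maximal ones *holes*, and let $\mathcal G$ be the complement of their union. For a hole $\hat A$ we have $\partial A\subset\mathcal G$. For $x\in\hat A$, let $\bar x$ be the lexicographically first site of $\partial A$.

Define, with $\max\varnothing=0$,

$$\Lambda_x=1+\max\{|A|:A\text{ is a cluster},\ \operatorname{dist}(x,A)\le|A|\}.$$

This variable has an exponential tail, and $|x-\bar x|\le\Lambda_x\wedge\Lambda_{\bar x}$. Suppose that $x\sim y$ and $\bar x\ne\bar y$. Then $\omega_{xy}\le K$, and $\bar x,\bar y$ are joined by a path in $\mathcal G\cap B(x,\Lambda_x)$. Hence, for every $f$ and every Lipschitz function $\chi$,

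$$|\nabla\bar f|(x)^2\le C\Lambda_x^d\,\mathcal E_{B(x,\Lambda_x)}(f),\qquad\omega_{xy}(\bar\chi(y)-\bar\chi(x))^2\le C\Lambda_x^2\operatorname{Lip}(\chi)^2.\tag{26}$$

*The radii.* Fix a large $p=p(d)$. For $C_0$ large,

$$\mathbb P\Big[\sum_{B(s)}\Lambda^p>C_0s^d\Big]\le Ce^{-s^c}.$$

To see this, ignore the clusters larger than $k=s^{1/(10p)}$ in the definition of $\Lambda$. This changes the sum with probability at most $Cs^de^{-ck}$. The modified summands are bounded by $Cs^{1/10}$, and split into $O(k^d)$ families of independent variables. Hoeffding's inequality applies to each family.

Let $m_x$ be the least integer $m\ge m_*$ such that $\sum_{B(x,s)}\Lambda^p\le C_0s^d$ for all $s\ge m$. The constant $m_*$ is large enough that $\Lambda\le\sqrt s\le s/100$ on $B(x,30s)$ whenever $s\ge m_x$.

*Proof of* (i) *and* (ii). Multiply the first inequality in (26) by $\Lambda^{-3d}$ and sum over a set $F\subset B(x,20s)$. Each edge receives total weight at most $C\sum_z(1\vee|z|)^{-2d}<\infty$. With $p_0=2d/(d+1)$, Hölder's inequality gives

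$$\Big(s^{-d}\sum_F|\nabla\bar f|^{p_0}\Big)^{2/p_0}\le Cs^{-d}\sum_F\Lambda^{-3d}|\nabla\bar f|^2\le Cs^{-d}\mathcal E_{F'}(f),$$

where $F'$ is the $\sqrt s$-neighborhood of $F$. This implies (ii). With the Sobolev inequality $\|\bar f\|_{p_*}\le C\|\nabla\bar f\|_{p_0}$ on $\mathbb Z^d$, it implies (i).

*Proof of* (iv). Let $\chi$ take values in $[0,1]$, equal $1$ on $B(x,4s/3)$, vanish off $B(x,5s/3)$, and have Lipschitz constant $C/s$. By (26), $\mathcal E(\bar\chi)\le Cs^{d-2}$. This suffices for $d\ge3$. For $d=2$, average these functions over the scales $s,2s,4s,\dots$ not exceeding $s'/2$. Their gradients have disjoint supports.

*Proof of* (iii). Fix $p_1\in(2,p_*)$, and write $\|u\|_{q,t}=(s^{-d}\sum_{B(y,t)}\bar u^q)^{1/q}$. We claim that for $s\le t<t'\le2s$,

$$\|u\|_{p_*,t}\le C\Big(\frac s{t'-t}\Big)^d\|u\|_{p_1,t'}.\tag{27}$$

If $t'-t<10\sqrt s$, this follows from $\|u\|_{p_*,t}\le s^{d/2}\|u\|_{p_1,t}$. Otherwise choose $\chi$ equal to $1$ on $B(y,t+\sqrt s)$ and to $0$ off $B(y,t'-5\sqrt s)$, with Lipschitz constant $C/(t'-t)$. Summation by parts gives

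$$\mathcal E(\bar\chi u)=\langle\bar\chi^2u,-Lu\rangle+\sum_{\{z,z'\}}\omega_{zz'}u(z)u(z')(\bar\chi(z)-\bar\chi(z'))^2.$$

The first term is nonpositive. Edges inside a hole do not contribute to the second. On an edge leaving a hole $\hat A$, both values of $u$ are at most $\max_{\partial A}u$, by the maximum principle. We charge these edges to a site where that maximum is attained. By (26) and Hölder's inequality,

$$\mathcal E(\bar\chi u)\le\frac C{(t'-t)^2}\sum_{z\in\mathcal G\cap B(y,t')}\Lambda_z^{d+2}u(z)^2\le\frac{Cs^d}{(t'-t)^2}\|u\|_{p_1,t'}^2.$$

Now (i) gives (27).

Powers of $u$ with exponent at least one are subharmonic. Apply (27) to $u^{(p_*/p_1)^k}$, $k\ge0$, along the radii $t+2^{-k}(t'-t)$. This gives

$$\|u\|_{\infty,t}\le C\Big(\frac s{t'-t}\Big)^C\|u\|_{p_1,t'}\le\frac12\|u\|_{\infty,t'}+C'\Big(\frac s{t'-t}\Big)^{C'}\|u\|_{1,2s}.$$

The second step uses interpolation and Young's inequality. Iterate along radii increasing from $3s/2$ to $2s$, with geometric gaps whose ratio is close to one. We get $\|u\|_{\infty,3s/2}\le C\|u\|_{1,2s}$. The maximum principle extends this bound to the holes that meet $B(y,s)$. $\square$

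LEMMA A.2. *For $4m_x\le s\le s'$ and every $y$,*

$$G_{B(x,s')}(x,y)-G_{B(x,s)}(x,y)\le C\gamma_{s'}(s),\qquad\sum_{z\in\mathcal G}G_{B(x,s)}(x,z)\le Cs^2.$$

PROOF. Let $u=G_{B(x,2s)}(x,\cdot)$. For $t>0$ we have $\mathcal E(u\wedge t)\le\langle u\wedge t,-Lu\rangle\le t$. By Lemma A.1(i),

$$|\{\bar u\ge t\}|\le Cs^d\min\{1,(s^{2-d}/t)^{p_*/2}\}.$$

Since $p_*>2$, integration gives $\sum\bar u\le Cs^2$. This proves the second bound.

The function $u$ is subharmonic away from $x$. Lemma A.1(iii), at scale $s/4$, gives $u\le Cs^{2-d}$ outside $B(x,s)$. By the maximum principle, $u-G_{B(x,s)}(x,\cdot)\le Cs^{2-d}$ everywhere. Summing over dyadic scales proves the first bound. $\square$

The jump chain of $Y$ visits $\mathcal G$ infinitely often, and the jump rates are bounded there. So $Y$ does not explode. Its transition kernel is symmetric and irreducible. The environment seen from $Y$ is therefore stationary and ergodic under $\mathbb P$ (see [13]). This is the ergodic theorem used in Section 3. Applied to the rate of marks, it also shows that $S(t)\to\infty$.

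LEMMA A.3. *There is a deterministic positive definite $\Sigma$ such that, for almost every environment, $Y(n\cdot)/\sqrt n$ converges in law to $W$. Moreover, for all $s,t\ge0$ and $\xi\in\mathbb R^d$,*

$$E\big[e^{i\xi\cdot(Y(ns+nt)-Y(ns))/\sqrt n}\mid\mathcal F_{ns}\big]\to e^{-t\xi\cdot\Sigma\xi/2}\quad\text{in }L^1(P).$$

PROOF. Let $\mathcal H$ be the Hilbert space of covariant antisymmetric edge fields $F$ with squared norm $\mathbb E\sum_y\omega_{0y}F(0,y)^2$. Let $\mathcal H_0$ be the closure of those gradients of bounded stationary functions that belong to $\mathcal H$.

By (26), the coordinates of $x\mapsto\bar x$ have gradients in $\mathcal H$. Their components orthogonal to $\mathcal H_0$ form the gradient of a map $\Phi:\mathbb Z^d\to\mathbb R^d$ with $\Phi(0)=0$. Testing against bounded stationary functions supported on $\{x:\omega_x\le K'\}$, for arbitrary $K'$, gives $L\Phi=0$.

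By (26) and stationarity, $\mathbb E[\Lambda_0^{-3d}|\nabla\bar f|(0)^2]\le C\|\nabla f\|_{\mathcal H}^2$. So the map $\nabla f\mapsto\nabla\bar f$ is continuous from $\mathcal H$ to $L^1(\mathbb P)$. Since $\bar x-x$ is stationary and integrable, the function $\chi(x)=\bar\Phi(x)-x$ has stationary integrable increments with mean zero. In particular no $\xi\cdot\Phi$ with $\xi\ne0$ vanishes identically. Hence

$$\Sigma=\mathbb E\sum_y\omega_{0y}\Phi(y)\Phi(y)^{\mathsf T}$$

is positive definite.

By the spatial ergodic theorem, the gradients of $\chi(s\cdot)/s$ are locally bounded in $L^1$ and tend weakly to zero. By Rellich's theorem, $\sum_{B(s)}|\chi-\chi_s|=o(s^{d+1})$, where $\chi_s$ is the mean of $\chi$ over $B(s)$. It follows that $\chi_{2s}-\chi_s=o(s)$, and so $\chi_s=o(s)$. Therefore $\sum_{B(s)}|\chi|=o(s^{d+1})$.

Fix $\theta\in(0,1)$. Almost surely, for large $s$ we have $m_x\le\theta s$ for all $x\in B(s)$. Apply Lemma A.1(iii) to the subharmonic function $|\Phi(\cdot)-x|$ on $B(x,2\theta s)$. This gives $|\Phi(x)-x|\le C\theta s+o(s)$. Hence

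$$\max_{x\in B(s)}|\Phi(x)-x|=o(s).\tag{28}$$

For almost every environment, $\Phi(Y)$ is a square integrable martingale. By the ergodic theorem, its predictable bracket at time $nt$, divided by $n$, tends to $t\Sigma$, and the conditional Lindeberg condition holds. The martingale invariance principle [18] and (28) give the first assertion.

The same argument applies to the increments after time $ns$ under $P[\,\cdot\mid A_n]$, for any events $A_n\in\mathcal F_{ns}$ with probabilities bounded away from zero. This gives the second assertion. $\square$

LEMMA A.4. *If $d=2$ and $\Sigma=\sigma^2I$, then $G_{B(s)}(0,0)\sim(\log s)/(\pi\sigma^2)$ almost surely.*

PROOF. Let $D_s$ be the Euclidean disc of radius $s$, and let $u_s=G_{D_{2s}}(0,\cdot)$. On compact subsets of $\{0<|z|_2<2\}$, the functions $\bar u_s(s\cdot)$ are bounded, by Lemma A.2. They are also precompact in $L^1$ there, by Lemma A.1(ii) and the bound $\mathcal E(u_s\wedge t)\le t$.

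Let $\varphi$ be a continuous test function. The sum $s^{-2}\sum_{y\in\mathcal G}u_s(y)\varphi(y/s)$ is the expectation of an occupation integral of $Y$, stopped at the exit from $D_{2s}$. By Lemma A.2 and the Markov property, this integral is bounded in $L^2$. Lemma A.3 and the ergodic theorem show that its expectation tends to $\mathbb P[0\in\mathcal G]\int u\varphi$. Here $u(z)=(\pi\sigma^2)^{-1}\log(2/|z|_2)$ is the Green's function of $W$ in the disc of radius $2$.

Since $\mathbf 1_{\mathcal G}(s\cdot)$ tends weakly to $\mathbb P[0\in\mathcal G]$, every $L^1$ limit point of $\bar u_s(s\cdot)$ equals $u$. Apply Lemma A.1(iii) to $|u_s-u(z)|$ on small cubes around $sz$, as in the proof of (28). This shows that $u_s(s\cdot)\to u$ locally uniformly.

The strong Markov property at the exit from $D_s$ now gives

$$G_{D_{2s}}(0,0)-G_{D_s}(0,0)\to\frac{\log2}{\pi\sigma^2}.$$

Summation over dyadic scales and monotonicity in the domain prove the lemma. $\square$
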